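\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\bn}{\mathbf n}
\newcommand{\bR}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bF}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bPhi}{\boldsymbol\Phi}

\title{\Large\bf Adaptation in a random environment: Lyapunov exponents as the
Hamiltonian of cooperative non-local systems}
\author{Claude}
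\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small-mutation limit of a population structured by a trait and by finitely
many compartments, in a stationary random environment and with an arbitrary
density-dependent feedback. First, we prove that, for all times and whatever the
ecological dynamics, the limit solves a constrained Hamilton-Jacobi equation. Its
Hamiltonian is a Lyapunov exponent, computed under a stationary regime of the traits
that are present. Then we prove that the limit is unique as long as these traits form a
regular coalition, and we derive the canonical equation of adaptive dynamics. For a
scalar trait and a non-degenerate noise, this covers residents that are multistable or
chaotic in the absence of noise. For logistic competition, convergence holds for all
times and selection maximises the Lyapunov exponent. As an application, we prove in a
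model of adaptation to DNA damage that slow fluctuations select bet-hedging and that
fast ones do not.
\end{abstract}

\noindent{\bf Key-words}: Adaptive evolution, Cooperative system, Random environment,
Hamilton-Jacobi equation, Lyapunov exponent, Bet-hedging.\\
{\bf AMS Class. No}: 35B25, 35F21, 35Q92, 37H15, 92D15.

\section{Introduction}

The evolution of an asexual population is often modelled by a non-local equation for its
density over a trait $x$. The simplest example is
\[
\eps\partial_t n^\eps=\eps^2\Delta n^\eps+n^\eps R(x,N_\eps(t)),\qquad
N_\eps(t)=\int n^\eps(t,x)\,dx .
\]
Mutations have size $\eps$, and a unit of time contains about $1/\eps$ generations. When
$R$ decreases with $N$, the functions $\eps\ln n^\eps$ converge to a solution of
\[
\partial_t u=|\nabla u|^2+R(x,N(t)),\qquad \max_x u(t,x)=0,
\]
and the population concentrates on the zeros of $u$ \cite{DJMP,PB,BMP,LMP}. Uniqueness
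for this problem is proved in \cite{PB,MR,CL}. For several resources, Champagnat and
Jabin \cite{CJ} obtain convergence along subsequences, and identify the limit population
with the unique uninvadable equilibrium carried by the zeros of $u$; see also \cite{CH}.

Theoretical biology relies on a wider principle, because real populations are structured
and are seldom at equilibrium. According to Metz, Nisbet and Geritz \cite{MNG}, the
fitness of a mutant is the top Lyapunov exponent of its linear dynamics in the
fluctuating environment set by the residents. Single invasions have been analysed from
this point of view \cite{CG,BMST}, and a canonical equation has been derived formally
\cite{RD}. In the Hamilton-Jacobi scaling, the results known to us on fast fluctuations
concern one compartment and a periodic environment. Mirrahimi, Perthame and Souganidis
\cite{MPS} treat growth rates that are concave in $x$ or have a special product form,
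and \cite{FM} treats logistic competition. The aim of this paper is to derive the
principle of \cite{MNG} from the population equations in general.

\subsection{A model for cooperative populations in a random environment}

L\'eculier and Roux \cite{LR} derived the Hamilton-Jacobi limit for two cooperating
compartments, with a scalar trait, constant coefficients and the competition term
$-N_\eps(t)\,\mathrm{Id}$. Their motivation was the hypothesis of \cite{RSX} that the
variable timing of adaptation to DNA damage is a bet-hedging response to an
unpredictable environment. They asked for a theory that covers time-dependent
coefficients, higher dimensions, and competitive or prey-predator interactions.

Let $\Omega$ be the torus $(\R/2\pi\mathbb Z)^d$, or a finite disjoint union of such
tori, one for each species. The densities $\bn^\eps=(n_1^\eps,\dots,n_m^\eps)$ of the
$m$ compartments solve
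\begin{equation}\label{main}
\eps\partial_t\bn^\eps-\eps^2\bD\Delta\bn^\eps
=\bR\big(x,\omega(t/\eps),\bn^\eps(t)\big)\,\bn^\eps,\qquad t>0,\ x\in\Omega .
\end{equation}
The matrix $\bR$ depends on the environment $\omega$ and on the whole population, seen
as a measure. Fix $C_N>0$. Let $\cM$ be the set of non-negative $\R^m$-valued measures
$\bmu$ on $\Omega$ with total mass $|\bmu|\le C_N$, endowed with the norm $\|\cdot\|_*$
dual to $C^2(\Omega)^m$. This space is compact. We assume the following.

\begin{itemize}
\item[(H1)] $\omega(\tau)$ is a stationary and ergodic Feller process, with c\`adl\`ag
paths in a compact metric space $E$ and one-time law $\pi$.
\item[(H2)] $\bD=\mathrm{diag}(d_i)$, with $d_i\ge0$ constant on each torus. The matrix
$\bR$ and all its $x$-derivatives are continuous on $\Omega\times E\times\cM$. Moreover
$\bR$ and $\nabla_x\bR$ are uniformly Lipschitz in $\bmu$.
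\item[(H3)] On each torus, each off-diagonal entry of $\bR$ is either identically zero
or positive, and $\bR$ is irreducible. If $|\bmu|=C_N$, then
$\int\one\cdot\bR(x,\omega,\bmu)\,\bmu(dx)<0$.
\item[(H4)] The initial data are deterministic, continuous and positive, and belong to
$\cM$. For each $i$, $\eps\ln n_i^\eps(0,\cdot)\to u_0$ uniformly, where
$u_0\in C^\infty(\Omega)$ and $\max u_0=0$.
\end{itemize}
Hypothesis (H1) covers constant, periodic and quasi-periodic environments and
irreducible finite Markov chains. Through the shift on path space, it also covers any
bounded stationary ergodic process whose paths share a modulus of continuity. Hypothesis
(H2) allows any smooth competition kernel and any finite number of resources. No
monotonicity in $\bmu$ is required, and extinction is allowed.

\begin{proposition}\label{exist}
Under (H1)--(H4), equation \eqref{main} has a unique global mild solution. It is
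positive and $\bn^\eps(t)\in\cM$ for all $t\ge0$.
\end{proposition}

The proof is in Appendix A.

\subsection{The main results}

We set $u_i^\eps=\eps\ln n_i^\eps$, and we record the fast oscillations in the
occupation measure
\[
\Gamma^\eps=dt\otimes\delta_{(\omega(t/\eps),\,\bn^\eps(t))}
\quad\text{on }\R_+\times E\times\cM .
\]
On the time scale $\tau=t/\eps$ mutations are negligible, which leads to the
\emph{resident equation}
\begin{equation}\label{res}
\partial_\tau\bmu=\bR(x,\omega(\tau),\bmu)\,\bmu .
\end{equation}
The pair $(\omega,\bmu)$ is a Markov process. For a closed set $Z\subset\Omega$, let
$\cI(Z)$ be the set of its invariant laws $\nu$ that have first marginal $\pi$ and under
which $\operatorname{supp}\bmu\subset Z$ almost surely. We write $\cI=\cI(\Omega)$.

Along a path $(\omega(\tau),\bmu(\tau))$, and for $(x,p)\in\Omega\times\R^d$, let
$\bPhi(\tau,\sigma)$ be the propagator of
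\[
\bY'=\big(\bR(x,\omega(\tau),\bmu(\tau))+|p|^2\bD\big)\bY ,
\]
and put $\ell(\sigma,\tau)=\ln\big(\one\cdot\bPhi(\tau,\sigma)\one\big)$. The
\emph{Hamiltonian} of $\nu\in\cI$ is the Lyapunov exponent
\begin{equation}\label{H}
H_\nu(x,p)=\lim_{L\to\infty}\frac1L\,\E_\nu\,\ell(0,L).
\end{equation}
Thus $H_\nu(x,0)$ is the invasion fitness of \cite{MNG}. At a resident equilibrium in a
constant environment, $H_\nu$ is the Perron eigenvalue used in \cite{LR}. We call $\nu$
\emph{uninvadable in $Z$} if $\nu\in\cI(Z)$ and $H_\nu(\cdot,0)\le0$ on $Z$. The empty
population has the law $\nu^0=\pi\otimes\delta_0$, and $\Lambda(x)=H_{\nu^0}(x,0)$ is
the growth rate at low density.

The limit problem is to find $u$ and a measurable family $(\nu_t)$ such that
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\partial_tu=H_{\nu_t}(x,\nabla u),\qquad u(0,\cdot)=u_0,\qquad u\le0,\\
&\nu_t\in\cI(Z_t)\ \text{ for a.e. }t,\qquad\text{where } Z_t=\{u(t,\cdot)=0\}.
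\end{aligned}\right.
\end{equation}
The equation is understood in the viscosity sense for Hamiltonians that are measurable
in time \cite{I,LP}. Section \ref{scalar} recalls the construction of this solution.

\begin{theorem}\label{T1}
Assume (H1)--(H4).
\begin{enumerate}
\item Problem \eqref{lim} has solutions. For each $i$, the distance from
$(u_i^\eps,\Gamma^\eps)$ to the set of solutions $(u,dt\otimes\nu_t)$ tends to $0$ in
probability. The topologies are those of uniform and of weak convergence on bounded time
intervals.
\item Every solution satisfies $H_{\nu_t}(\cdot,0)=0$ on $Z_t$ for a.e.\ $t$. If
$\Lambda>0$ on $\Omega$, then $\max u(t,\cdot)=0$ for all $t$.
\item Every solution satisfies $\int_0^tH_{\nu_s}(x,0)\,ds\le-u_0(x)$ for all $t$ and
$x$. Hence every limit point of $\frac1t\int_0^t\nu_s\,ds$, as $t\to\infty$, is
uninvadable in the whole of $\Omega$.
\end{enumerate}
\end{theorem}

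This theorem is global in time and makes no assumption on the dynamics of \eqref{res}.
To obtain a unique limit, the traits present must determine the fitness of mutants.

\begin{definition}\label{reg}
A finite set $Z$ is \emph{regular} if one can write $Z=\{y_1,\dots,y_l\}$ and choose
$0\le k\le l$ so that the following holds, for $z=(z_1,\dots,z_k)$ near
$(y_1,\dots,y_k)$ and $Z(z)=\{z_1,\dots,z_k\}$.
\begin{itemize}
\item[(R1)] If $\nu$ is uninvadable in $Z$, then $H_\nu(y_j,0)<0$ for all $j>k$.
\item[(R2)] There are positive Lipschitz weights $w_j(z)$ such that
$\sum_{j\le k}w_j(z)H_\nu(z_j,0)\ge0$ for all $\nu\in\cI(Z(z))$.
\item[(R3)] All laws uninvadable in $Z(z)$ have the same Hamiltonian $H[z]$. Moreover,
either $z\mapsto H[z]$ is Lipschitz with values in $C^1_{loc}(\Omega\times\R^d)$, or
$d=k=1$ and $\partial_xH[y_1](y_1,0)\ne0$.
\end{itemize}
\end{definition}

Condition (R1) says that the traits $y_{k+1},\dots,y_l$ lose the competition. Condition
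(R2) is a weak form of Hofbauer's criterion for the coexistence of the others
\cite{Ho,RS}. The second alternative in (R3) asks for no smoothness of the fitness with
respect to the resident trait. Such smoothness is not to be expected for chaotic
residents.

\begin{theorem}\label{T2}
Assume (H1)--(H4), and let $(u,\nu)$ solve \eqref{lim}. Then $u(t,\cdot)$ is smooth near
$Z_t$ for every $t$. Call a time $t$ regular if $Z_t$ is regular and $D^2u(t,\cdot)$ is
negative definite on $Z_t$. Let $T^*\le\infty$ be the infimum of the times that are not
regular.
\begin{enumerate}
\item If $T^*$ is finite, it is not a regular time. In particular $T^*>0$ if $0$ is
regular.
\item All solutions have the same $u$ and the same Hamiltonian up to time $T^*$. For
every finite $T\le T^*$, the whole family $u_i^\eps$ converges to $u$ in probability,
uniformly on $[0,T]\times\Omega$.
\item For a short time after each $t_0<T^*$, one has $Z_t=\{y_1(t),\dots,y_k(t)\}$ and
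\begin{equation}\label{can}
\partial_tu=H[y(t)](x,\nabla u),\qquad
\dot y_j=\big(-D^2u(t,y_j)\big)^{-1}\nabla_xH[y(t)](y_j,0).
\end{equation}
\end{enumerate}
\end{theorem}

The second equation in \eqref{can} is the canonical equation. The function $u$ may have
shocks away from its zeros. The theorem also passes through the times at which a distant
peak of $u$ reaches zero and replaces or joins the residents, provided the enlarged set
is regular. The next result gives conditions that can be read on the coefficients.

\begin{theorem}\label{T3}
Assume (H1)--(H4). In items 1--3, assume also that $\Lambda>0$ on $\Omega$.
\begin{enumerate}
\item \texttt{Separable competition.} Let
$\bR=\bA(x,\omega)-b(x)g(\omega,\bmu)\,\mathrm{Id}$, with $b>0$ smooth and
$g(\omega,0)=0$. Then $u_i^\eps$ converges in probability, on every bounded time
interval, to the function $u$ of the unique pair $(u,J)$, $J\in L^\infty_{loc}$, that
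solves
\[
\partial_tu=H_{\nu^0}(x,\nabla u)-b(x)J(t),\qquad\max u(t,\cdot)=0,\qquad u(0,\cdot)=u_0 .
\]
The function $J$ is non-decreasing. For a.e.\ $t$ and all $x\in Z_t$,
\[
\Lambda(x)/b(x)=J(t)\ge\max_\Omega(\Lambda/b)-C/t .
\]
\item \texttt{Self-regulating compartments.} Suppose that
$\bR(y,\omega,\bY\delta_y)=\bA(y,\omega)+\mathrm{diag}\,(g_i(y,\omega,Y_i))$, with
$\partial g_i/\partial Y_i\le-c<0$. Then every singleton is regular.
\item \texttt{Arbitrary feedback with noise.} Let $\omega$ be a finite Markov chain with
positive jump rates. Suppose that $\bR(y,\omega,\bY\delta_y)$ is smooth in $\bY$, and
put $\bF_\omega(\bY)=\bR(y,\omega,\bY\delta_y)\bY$. Suppose that, for each $y$,
\begin{itemize}
\item the vectors $\bF_\omega(\bY)$, $\omega\in E$, span $\R^m$ whenever $\bY$ has
positive entries;
\item in some state $\omega_-$, one has $\one\cdot\bF_{\omega_-}(\bY)<0$ for all
$\bY\ne0$;
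\item in some state $\omega_+$, the Perron eigenvalue of $\bR(y,\omega_+,0)$ is
positive.
\end{itemize}
Then exactly one law is uninvadable in $\{y\}$. If $d=1$, then $\{y\}$ is regular
whenever $\partial_xH[y](y,0)\ne0$.
\item \texttt{Lotka--Volterra coalitions.} Let $m=1$,
$R=r(x,\omega)-\int K(x,y)\mu(dy)$ and $\bar r=\int r\,d\pi$. Put
$\mathbf K=(K(y_i,y_j))_{i,j\le k}$. Suppose that $\mathrm{diag}(c_i)\mathbf K$ has a
positive definite symmetric part for some $c_i>0$, and that
$\mathbf K^{-1}(\bar r(y_j))_j$ has positive entries. Then $\{y_1,\dots,y_k\}$ is
regular.
\end{enumerate}
\end{theorem}

On a compact trait space, item 1 contains the model of \cite{LR}, now in any dimension
and in a random environment. Item 2 contains one-compartment growth rates that decrease
with density, as in \cite{MPS} but without concavity or periodicity. It also contains
metapopulations with any number of patches. Item 4 contains prey-predator pairs with
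self-limitation.

Item 3 places no restriction on the shape of the feedback. Take any $\bR^0(x,\bmu)$ that
satisfies (H2)--(H3), is smooth in the above sense, and has a positive Perron eigenvalue
at $\bmu=0$. Put $\bR=\bR^0-\mathrm{diag}\,\boldsymbol\gamma(\omega)$, where the extra
mortality $\boldsymbol\gamma$ takes as values $0$, the $m$ basis vectors, and a large
multiple of $\one$. Item 3 applies as soon as the chain spends a large enough fraction
of time in the state $\boldsymbol\gamma=0$. So arbitrarily rare episodes of mortality
make the limit deterministic for a scalar trait, starting from one non-degenerate peak.
This lasts until a second peak reaches zero, the peak degenerates, or the selection
gradient vanishes.

\subsection{Outline of the paper}

Section \ref{S2} explains the method and states the technical results, which are proved
in Section \ref{S3}. Section \ref{S4} proves Theorems \ref{T1} and \ref{T2} and item 1
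of Theorem \ref{T3}. Section \ref{S5} applies them to adaptation to DNA damage. Items
2--4 of Theorem \ref{T3} are checked in Appendix B.

\medskip\noindent\textbf{Notations.} We write $\one=(1,\dots,1)^T$ and
$|\bY|=\sum_i|Y_i|$. Constants $c,C>0$ may change from line to line. Unless stated
otherwise, they are uniform for $p$ and $t$ in bounded sets. They never depend on
$\eps$, on $\tau$ or on the path of the environment.

\section{The Hamilton-Jacobi approach}\label{S2}

\subsection{The approach}

The proofs in \cite{PB,BMP,LR} rest on a $BV$ bound for the total mass. No such bound
holds here, since the mass oscillates on the time scale $\eps$. The Perron eigenvector,
which serves as corrector in \cite{BES,LR}, is not available either.

We regard \eqref{main} as a linear system whose coefficients are evaluated along the
unknown solution. For frozen $(x,p)$, a positive solution of the associated differential
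equation gives an exact corrector, whatever this solution does. This use of a principal
Floquet bundle follows Lam, Lou and Perthame \cite{LLP}. We combine it with perturbed
test functions \cite{Ev} and with weak convergence in time, in the spirit of \cite{Ba}.
Convexity in $p$ provides global barriers, so that no gradient estimate on $u_i^\eps$
and no bound on the ratios $n_i^\eps/n_j^\eps$ is needed. The limit Hamiltonian is
identified by averaging occupation measures, as in \cite{Ku}.

For uniqueness, we follow the peaks along characteristics, as in \cite{MR,CL}. We show
that the constraint $u\le0$ keeps shocks away from the peaks. For a scalar trait we then
use the resident trait itself as time variable, which removes the need for Lipschitz
dependence on it.

\subsection{The technical statements}

Along any measurable path in $E\times\cM$, define
\[
\bphi(\tau,x,p)=\frac{\bPhi(\tau,0)\one}{|\bPhi(\tau,0)\one|},\qquad
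h(\tau,x,p)=\one\cdot(\bR+|p|^2\bD)\bphi .
\]
These functions satisfy
\begin{equation}\label{cell}
\partial_\tau\bphi=(\bR+|p|^2\bD)\bphi-h\bphi .
\end{equation}
For the path $(\omega(\tau),\bn^\eps(\eps\tau))$, we write
$H^\eps(t,x,p)=h(t/\eps,x,p)$.

Given a measurable family $\nu_t\in\cI$, we write $H(t,x,p)=H_{\nu_t}(x,p)$. We denote
by $u$ the solution of $\partial_tu=H(t,x,\nabla u)$ with datum $u_0$, and by
$(X,P,U)(t,\xi)$ the characteristics
\begin{equation}\label{char}
\dot X=-\nabla_pH,\quad\dot P=\nabla_xH,\quad\dot U=H-P\cdot\nabla_pH,\qquad
(X,P,U)(0,\xi)=(\xi,\nabla u_0(\xi),u_0(\xi)).
\end{equation}

\begin{theorem}\label{tech}
Assume (H1)--(H4).
\begin{enumerate}
\item \texttt{Correctors.} The functions $\ln\varphi_i$ and $h$ are bounded, together
with all their derivatives in $(x,p)$. Moreover
$|\ell(\sigma,\tau)-\int_\sigma^\tau h|\le C$.
\item \texttt{Hamiltonians.} The limit \eqref{H} exists, and
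\begin{equation}\label{rate}
\big|H_\nu-L^{-1}\E_\nu\ell(0,L)\big|\le C/L .
\end{equation}
The map $\nu\mapsto H_\nu$ is affine and continuous from the compact set $\cI$ into
$C^\infty(\Omega\times\R^d)$. Each $H_\nu$ is convex in $p$ and minimal at $p=0$, and
$|\nabla_xH_\nu|\le C$ uniformly in $p\in\R^d$. Every finite set carries an uninvadable
law.
\item \texttt{Averaging.} Every sequence $\eps\to0$ has a subsequence along which,
almost surely, the following holds. If $\Gamma^\eps\to dt\otimes\nu_t$ along a further
subsequence, then $\nu_t\in\cI$ for a.e.\ $t$, and
\begin{equation}\label{weak}
\int_0^tH^\eps(s,x,p)\,ds\longrightarrow\int_0^tH(s,x,p)\,ds
\quad\text{locally uniformly.}
\end{equation}
\item \texttt{The linear limit.} If \eqref{weak} holds, then $u_i^\eps\to u$ locally
uniformly for every $i$.
\item \texttt{Peaks.} Suppose that $u\le0$ and $u(t_0,y)=0$. There is a unique $\xi_0$
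such that $X(t_0,\xi_0)=y$ and $U(t_0,\xi_0)=0$. At this point $P=0$ and
$\partial_\xi X$ is invertible. For $(t,\xi)$ near $(t_0,\xi_0)$, one has $u(t,X)=U$ and
$\nabla u(t,X)=P$.
\end{enumerate}
\end{theorem}

\section{The intermediate technical results}\label{S3}

\subsection{Correctors and Hamiltonians}

\begin{proof}[Proof of item 1]
The argument is the classical contraction property of positive matrices; compare
\cite{Ru}. By irreducibility, the entries of $\bPhi(\sigma+1,\sigma)$ lie between two
positive constants. For $0\le\tau-\sigma\le1$, the diagonal of $\bPhi(\tau,\sigma)$ is
bounded below and its derivatives in $\theta=(x,p)$ are bounded. It is therefore enough
to bound $\ln\varphi_i$ and its derivatives at integer times.

Let $\psi^k\in\R^m$ have components $\ln(\bPhi(k,0)\one)_i$. Then
\[
\psi^{k+1}=G^k(\theta,\psi^k),\qquad
G_i^k(\theta,\psi)=\ln\sum_j\Phi_{ij}(k+1,k)\,e^{\psi_j}.
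\]
The map $G^k$ commutes with the addition of multiples of $\one$. We work modulo $\R\one$,
with the norm $\max_i\psi_i-\min_i\psi_i$, in which $\psi^k$ is bounded. The matrix
$\partial_\psi G^k(\theta,\psi^k)$ is stochastic with entries at least $c$, so it
contracts this norm by a factor $1-c$. Differentiation gives
\[
\partial_\theta^\alpha\psi^{k+1}=\partial_\psi G^k\,\partial_\theta^\alpha\psi^k+r^k_\alpha,
\]
where $r_\alpha^k$ is bounded in terms of derivatives of $\psi^k$ of lower order, modulo
$\R\one$. By induction on $|\alpha|$, all derivatives are bounded modulo $\R\one$. This
bounds $\ln\varphi_i=\psi_i-\ln\sum_je^{\psi_j}$ and $h$, with their derivatives.

Finally, $\bPhi(\tau,\sigma)\bphi(\sigma)=\exp(\int_\sigma^\tau h)\,\bphi(\tau)$ and
$c\one\le\bphi(\sigma)\le\one$. This gives the estimate on $\ell$.
\end{proof}

\begin{proof}[Proof of item 2]
By item 1 and stationarity, $a_L=\E_\nu\ell(0,L)$ satisfies
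$|a_{L+L'}-a_L-a_{L'}|\le C$. This gives \eqref{H} and \eqref{rate}. By Appendix A,
$\cI$ is compact and $\E_{\omega,\bmu}\ell(0,L)$ is continuous in the starting point. So
\eqref{rate} shows that $\nu\mapsto H_\nu(x,p)$ is affine and continuous. Since
$H_\nu=\lim L^{-1}\E_\nu\int_0^Lh$, its derivatives obey the bounds of item 1, and the
continuity holds in $C^\infty$.

Multiply the off-diagonal entries of $\bR$ by $e^s$, and let $f(p,s)$ be the resulting
value of $\ell(0,L)$. The Dyson expansion writes $e^{f}$ as an integral, against a
positive measure, of terms
\[
\exp\Big(|p|^2\int_0^Ld_{i(\tau)}\,d\tau+s\times\text{number of jumps of }i(\cdot)\Big),
\]
over paths $i(\cdot)$ in $\{1,\dots,m\}$. By H\"older's inequality $f$ is convex, as in
\cite{Ki}. It is also minimal in $p$ at $p=0$. With $\bar d=\max d_i$, we have for all
$p\in\R^d$
\[
f(p,0)\ge(\bar d|p|^2-C)L,\qquad f(p,1)\le\ln m+(\bar d|p|^2+C)L .
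\]
Hence $f(p,s)-f(p,0)\le Cs(1+L)$ for $s\in[0,1]$. Replacing $x$ by a nearby point $x'$
multiplies the off-diagonal entries by at most $e^s$ and increases the diagonal entries
by at most $s$, where $s=C|x-x'|$. Thus $|\nabla_xH_\nu|\le C$ for all $p$.

Let $Z$ be finite, and start \eqref{res} from a measure on $Z$ that charges every trait
and every compartment. The mass stays bounded, so $\ell(0,\tau)\le C$ at $(z,0)$ for
each $z\in Z$. Let $\nu\in\cI(Z)$ be a limit point of the time-averaged laws of the
process. By item 1, $L^{-1}\E_\nu\ell(0,L)\le C/L$ at these points, so $\nu$ is
uninvadable in $Z$.
\end{proof}

\subsection{Averaging of the fast dynamics}

\begin{proof}[Proof of item 3]
Fix $L>0$. Let $F$ be one of the following functionals of a path on $[0,L]$: either
$f(\omega(L),\bmu(L))$ with $f\in C(E\times\cM)$, or $\ell(0,L)$ at a fixed point
$(x,p)$. Let $QF(\omega,\bmu)$ be its expectation for the resident process started at
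$(\omega,\bmu)$. The function $QF$ is continuous by Appendix A.

Put $S^\eps(\tau)=(\omega(\tau),\bn^\eps(\eps\tau))$. Let $F^\eps(\tau)$ be the value of
$F$ on $S^\eps(\tau+\cdot)$. Let $\hat F^\eps(\tau)$ be its value on the solution of
\eqref{res} started from $S^\eps(\tau)$ in the same environment. By \eqref{gron},
$F^\eps-\hat F^\eps\to0$ uniformly.

The bounded variable $\hat F^\eps(\tau)-QF(S^\eps(\tau))$ depends only on the
environment up to time $\tau+L$. By the Markov property, it is centred given the
environment up to time $\tau$. Two such variables are therefore uncorrelated when their
times differ by more than $L$. It follows that
\begin{equation}\label{mart}
\int_0^t\big[F^\eps(s/\eps)-QF(S^\eps(s/\eps))\big]\,ds\longrightarrow0
\quad\text{in mean square.}
\end{equation}
Along a subsequence, \eqref{mart} holds almost surely for all rational $t$ and $L$ and
for countable dense sets of $f$ and of $(x,p)$. By Birkhoff's theorem, we may also
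assume that the time averages of continuous functions of $\omega$ converge to their
$\pi$-averages.

Now suppose that $\Gamma^\eps\to dt\otimes\nu_t$. Then $\nu_t$ has first marginal $\pi$
for a.e.\ $t$. For the first type of functional,
\[
\int_0^tF^\eps(s/\eps)\,ds=\int_0^tf(S^\eps(s/\eps))\,ds+O(\eps L).
\]
So $\langle\nu_s,QF-f\rangle=0$ for a.e.\ $s$. This gives invariance at rational times
$L$, and at all times by right continuity. Hence $\nu_s\in\cI$. For the second type,
item 1 gives
\[
\frac1L\int_0^tF^\eps(s/\eps)\,ds=\int_0^tH^\eps(s,x,p)\,ds+O(1/L)+O(\eps L),
\]
while $L^{-1}\langle\nu_s,QF\rangle=H_{\nu_s}(x,p)+O(1/L)$ by \eqref{rate}. Letting
$\eps\to0$ and then $L\to\infty$ proves \eqref{weak} on a dense set. Equicontinuity
gives local uniform convergence.
\end{proof}

\subsection{The scalar equation}\label{scalar}

Since $|\nabla_xH|\le C$, the characteristics \eqref{char} are global and $P$ is bounded
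on bounded time intervals. They are smooth in $\xi$, and their $\xi$-derivatives are
Lipschitz in $t$. Differentiating in time shows that
\begin{equation}\label{contact}
\partial_\xi U=P\cdot\partial_\xi X .
\end{equation}

Let $H^k$ be a mollification of $H$ in time, plus $|p|^2/k$. For this smooth and
uniformly convex Hamiltonian, the viscosity solution $u^k$ is a value function. Each
point $(t,x)$ lies on a characteristic that carries the value $u^k(t,x)$
\cite[Chapter 6]{CS}. The functions $u^k$ are uniformly Lipschitz, and $H^k\to H$ in
$L^1_{loc}(dt;C^2_{loc})$. By comparison, $u^k$ converges locally uniformly. Its limit
$u$ is the viscosity solution of \cite{I,LP}. The characteristics converge too, and $H$
is convex in $p$, so we obtain:
\begin{itemize}
\item[(a)] $u$ is locally Lipschitz and $\partial_tu\ge H(t,x,\nabla u)$ almost
everywhere;
\item[(b)] for each $(t,x)$ there is $\xi$ such that $X(t,\xi)=x$ and $U(t,\xi)=u(t,x)$.
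\end{itemize}
As $H$ is minimal at $p=0$, property (a) implies
\begin{equation}\label{stay}
u(t,x)-u(s,x)\ge\int_s^tH(r,x,0)\,dr\qquad\text{for all }x\text{ and }s<t .
\end{equation}

\begin{lemma}\label{barrier}
Fix $T>0$. Put $\sin z=(\sin z_i)_i$ and $\rho(z)=\sum_i(1-\cos z_i)$. There is a smooth
positive function $\beta(t)$ such that, for every $\xi$, the function
\[
\zeta_\xi(t,x)=U+P\cdot\sin z-\beta(t)\rho(z),\qquad z=x-X(t,\xi),
\]
satisfies $\partial_t\zeta_\xi\le H(t,x,\nabla\zeta_\xi)$ and $\zeta_\xi\le u$, for
$t\le T$ and $x$ in the torus containing $\xi$.
\end{lemma}

\begin{proof}
Let $q=(P_i\cos z_i)_i$, so that $\nabla\zeta_\xi=q-\beta\sin z$. By convexity,
\[
H(t,x,\nabla\zeta_\xi)-\partial_t\zeta_\xi\ge
\big[H(t,x,q)-\dot U-\dot P\cdot\sin z+q\cdot\dot X\big]
-\beta\sin z\cdot\big(\nabla_pH(t,x,q)+\dot X\big)+\dot\beta\rho .
\]
By \eqref{char}, the square bracket and its $z$-gradient vanish at $z=0$. The vector
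$\nabla_pH(t,x,q)+\dot X$ also vanishes there. The right-hand side is therefore at least
$(\dot\beta-C-C\beta)\rho$, where $C$ does not depend on $\beta$. We take
$\beta=\beta_0e^{2Ct}$, with $\beta_0\ge1$ so large that $\zeta_\xi(0,\cdot)\le u_0$.
Comparison with $u^k$, followed by $k\to\infty$, gives $\zeta_\xi\le u$.
\end{proof}

\subsection{The linear limit}

\begin{proof}[Proof of item 4]
Work on $[0,T]$ and on one torus. Let $\zeta$ be smooth in $x$, and Lipschitz in $t$
together with its $x$-derivatives. Put
\[
r^\eps(t,x)=\int_0^t(H^\eps-H)\big(s,x,\nabla\zeta(s,x)\big)\,ds .
\]
Approximating $\nabla\zeta$ by functions that are piecewise constant in time, we deduce
from \eqref{weak} that $r^\eps\to0$ uniformly. The $x$-derivatives of $r^\eps$ are
bounded, so they tend to $0$ as well by interpolation. For $\eta>0$, define
\[
w^\pm=\zeta+r^\eps\pm\eta(1+t),\qquad
\mathbf v^\pm=e^{w^\pm/\eps}\,\bphi\big(t/\eps,x,\nabla\zeta(t,x)\big),
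\]
where $\bphi$ is computed along the solution of \eqref{main}. Let
$\mathcal L=\eps\partial_t-\eps^2\bD\Delta-\bR(x,\omega(t/\eps),\bn^\eps(t))$. By
\eqref{cell} and item 1,
\begin{align*}
(\mathcal L\mathbf v^\pm)_i/v_i^\pm
&=\partial_tw^\pm-H^\eps(t,x,\nabla\zeta)
+d_i\big(|\nabla\zeta|^2-|\nabla w^\pm|^2\big)+O(\eps)\\
&=\partial_t\zeta-H(t,x,\nabla\zeta)\pm\eta+o(1),
\end{align*}
uniformly. The linear operator $\mathcal L$ is cooperative, so it satisfies the
comparison principle. Also $\mathcal L\bn^\eps=0$.

\textbf{The upper bound.} Let $\zeta$ be a mollification of $u$ in $x$ at scale
$\delta$. Property (a) and Jensen's inequality give
$\partial_t\zeta\ge H(t,x,\nabla\zeta)-C\delta$. Choose $\delta$ small compared with
$\eta$. For small $\eps$, we then have $\mathcal L\mathbf v^+\ge0$ and
$\mathbf v^+(0)\ge\bn^\eps(0)$. Hence $u_i^\eps\le u+C\eta$.

\textbf{The lower bound.} Take $\zeta=\zeta_\xi$. For small $\eps$, we have
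$\mathcal L\mathbf v^-\le0$ and $\mathbf v^-(0)\le\bn^\eps(0)$. Hence
$u_i^\eps\ge\zeta_\xi-C\eta$. By (b) and compactness, the maximum of finitely many
$\zeta_\xi$ exceeds $u-\eta$ everywhere. Thus $u_i^\eps\ge u-C\eta$.
\end{proof}

\subsection{Regularity at the peaks}

\begin{proof}[Proof of item 5]
Evaluate $\zeta_\xi\le u\le0$ at $z=sP$, with $s>0$ small and fixed. This gives
\begin{equation}\label{key}
U(t,\xi)+c|P(t,\xi)|^2\le0\qquad\text{for all }\xi .
\end{equation}
By (b), there is $\xi_0$ with $X(t_0,\xi_0)=y$ and $U(t_0,\xi_0)=0$. For any such point,
\eqref{key} gives $P(t_0,\xi_0)=0$. Backward uniqueness for \eqref{char} then shows that
$\xi_0$ is unique.

Suppose that $\partial_\xi X\,v=0$ at $(t_0,\xi_0)$ for some $v\neq0$. The flow in
$(X,P)$ is a diffeomorphism, so $\partial_\xi P\,v\ne0$. Along $\xi_0+sv$ we then have
$|P|^2\ge cs^2$, whereas $U=O(|s|^3)$ by \eqref{contact}. This contradicts \eqref{key}.

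So $X(t,\cdot)$ is a diffeomorphism near $\xi_0$ for $t$ near $t_0$. By compactness and
the uniqueness of $\xi_0$, every point $\xi$ given by (b) is close to $\xi_0$ when
$(t,x)$ is close to $(t_0,y)$. Hence $u(t,X)=U$ there, and \eqref{contact} gives
$\nabla u(t,X)=P$.
\end{proof}

\section{The Hamilton-Jacobi convergence result}\label{S4}

\subsection{Convergence for all times}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{$\bullet$ Convergence.} Take any sequence $\eps\to0$. Extract a subsequence as
in item 3 of Theorem \ref{tech}, and fix a path of the environment for which the
conclusion of that item holds. Since $E\times\cM$ is compact, every further subsequence
has a subsequence along which $\Gamma^\eps\to dt\otimes\nu_t$. By items 3 and 4,
$u_i^\eps\to u$, and $u$ solves the equation in \eqref{lim}.

The mass is bounded and the convergence is uniform, so $u\le0$. Splitting the integral
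according to whether $u<-\eta$, we also get
$\int_0^T\!\int_\Omega|u|\,n_i^\eps\,dx\,dt\to0$. Hence $\nu_t\in\cI(Z_t)$ for a.e.\ $t$.
So the distance to the set of solutions tends to $0$ almost surely along the extracted
subsequence. As the initial sequence was arbitrary, it tends to $0$ in probability.

\textbf{$\bullet$ The fitness vanishes on $Z_t$.} Let $t>0$ be a Lebesgue point of
$s\mapsto H(s,\cdot,\cdot)$ with values in $C^1_{loc}$. Let $y\in Z_t$, and let $\xi_0$
be given by item 5 of Theorem \ref{tech}. The function $U(\cdot,\xi_0)$ is non-positive
and vanishes at $t$. It is differentiable there, with derivative $H(t,y,0)$. So this
derivative is zero.

\textbf{$\bullet$ The constraint.} Suppose that $\Lambda>0$. On a time interval where
$\max u<0$, we have $\nu_t=\nu^0$, and $u$ increases by \eqref{stay}. So $\max u$ cannot
leave the value $0$.

\textbf{$\bullet$ Long times.} Item 3 follows from \eqref{stay} and $u\le0$, since
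$\nu\mapsto H_\nu$ is affine and continuous.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{T2}]
Smoothness near $Z_t$ is item 5 of Theorem \ref{tech}. Let $t_0$ be a regular time.
Write $Z_{t_0}=\{y_1,\dots,y_l\}$ as in Definition \ref{reg}, and let
$\xi_1,\dots,\xi_l$ be the corresponding characteristics. Below, $t$ ranges over a short
interval $[t_0,t_0+\delta]$.

\textbf{$\bullet$ The peaks.} The matrix $\partial_\xi P=D^2u\,\partial_\xi X$ is
invertible at $(t_0,\xi_j)$. So $P(t,\cdot)$ has a unique zero $\xi_j(t)$ near $\xi_j$,
and this zero is Lipschitz in $t$. Put
\[
y_j(t)=X(t,\xi_j(t)),\qquad U_j(t)=U(t,\xi_j(t))\le0 .
\]
Every zero of $u(t,\cdot)$ comes from a characteristic with $U=0$ and $P=0$. By
compactness, this characteristic is close to one of the $\xi_j$. Hence
$Z_t=\{y_j(t):U_j(t)=0\}$. From \eqref{char}, \eqref{contact} and
$\nabla_pH(t,x,0)=0$, we get for a.e.\ $t$
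\begin{equation}\label{peak}
\dot U_j=H(t,y_j,0),\qquad\dot y_j=\big(-D^2u(t,y_j)\big)^{-1}\nabla_xH(t,y_j,0).
\end{equation}

\textbf{$\bullet$ The traits with $j>k$ disappear.} Suppose that $U_j(t_n)=0$ for some
$j>k$ and some sequence $t_n\downarrow t_0$. Along a subsequence, the averages of
$\nu_t$ over $[t_0,t_n]$ converge to a law $\nu\in\cI(Z_{t_0})$. By \eqref{peak},
\[
H_\nu(y_i,0)=\lim_n\frac{U_i(t_n)}{t_n-t_0}\le0\qquad\text{for all }i\le l,
\]
with equality for $i=j$. This contradicts (R1). So $U_j<0$ on $(t_0,t_0+\delta]$ for all
$j>k$.

\textbf{$\bullet$ The traits with $j\le k$ persist.} Let $y(t)=(y_1(t),\dots,y_k(t))$
and $V=\sum_{j\le k}w_j(y(t))U_j\le0$. We now know that $\nu_t\in\cI(Z(y(t)))$ for
a.e.\ $t$. So (R2) and \eqref{peak} give
\[
\dot V\ge-C\sum_{j\le k}|U_j|\ge CV .
\]
Since $V(t_0)=0$, we obtain $V\equiv0$. Thus $Z_t=Z(y(t))$. By Theorem \ref{T1}, $\nu_t$
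is uninvadable in this set. By (R3), $H(t,\cdot,\cdot)=H[y(t)]$ for a.e.\ $t$, which
proves \eqref{can}.

The map $z\mapsto H[z]$ is continuous into $C^\infty$. Indeed, if $z^n\to z$, every
limit of laws uninvadable in $Z(z^n)$ is uninvadable in $Z(z)$. It follows that all
times in $[t_0,t_0+\delta)$ are regular. This proves items 1 and 3.

\textbf{$\bullet$ Uniqueness in the Lipschitz case.} Consider a second solution, marked
with tildes. Let $t_0$ be the largest time such that $H=\tilde H$ a.e.\ on $[0,t_0]$,
and suppose that $t_0<T^*$. The two solutions and their characteristics coincide at
$t_0$, so the previous steps apply to both. Since $\partial_\xi P$ is invertible near
each $\xi_j$, Gronwall's lemma applied to \eqref{char} gives
\[
|y-\tilde y|(t)\le C\sup_\xi\big|(X,P)-(\tilde X,\tilde P)\big|(t,\xi)
\le C\int_{t_0}^t\big\|H[y]-H[\tilde y]\big\|_{C^1}\,ds
\le C\int_{t_0}^t|y-\tilde y|\,ds .
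\]
Here the $C^1$ norm is taken over a bounded set of $p$. Hence $y=\tilde y$ and
$H=\tilde H$ beyond $t_0$, a contradiction.

\textbf{$\bullet$ Uniqueness when $d=k=1$.} Let $\gamma(z)=\partial_xH[z](z,0)$. This
function is continuous and does not vanish near $y_1$. By \eqref{peak},
\[
\dot y=\gamma(y)/\kappa,\qquad
\kappa=-\frac{\partial_\xi P}{\partial_\xi X}\big(t,\xi_1(t)\big)>0 .
\]
So $y$ and $\tilde y$ are $C^1$ and strictly monotone in the same direction. We use
$s=y(t)$ as the independent variable. The function $W(s,\xi)=(X,P)(t(s),\xi)$ solves
\[
\partial_sW=\frac{\kappa(s)}{\gamma(s)}\big(-\partial_pH[s],\ \partial_xH[s]\big)(W).
\]
The function $\tilde W$ solves the same equation with $\tilde\kappa$ in place of
$\kappa$. The possibly rough dependence on $s$ is now identical in the two equations.

The number $\kappa(s)$ is determined by $W(s,\cdot)$: it is the value of
$-\partial_\xi P/\partial_\xi X$ at the simple zero of $P$. Both $W$ and $\tilde W$ are
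bounded in $C^2$ with respect to $\xi$. Therefore
$|\kappa-\tilde\kappa|\le C\|W-\tilde W\|_{C^1}$, with the norm taken near $\xi_1$.
Gronwall's lemma, applied to $W$ and $\partial_\xi W$, gives $W=\tilde W$ and
$\kappa=\tilde\kappa$. Since $dt/ds=\kappa/\gamma$, we get $y=\tilde y$, and again a
contradiction.

All solutions thus coincide up to $T^*$, and convergence follows from Theorem \ref{T1}.
\end{proof}

\subsection{Separable competition}

\begin{proof}[Proof of item 1 of Theorem \ref{T3}]
Here $H_\nu=H_{\nu^0}-b\langle\nu,g\rangle$. By Theorem \ref{T1}, every solution of
\eqref{lim} solves the stated problem with $J(t)=\langle\nu_t,g\rangle$.

For uniqueness we use the change of unknown of \cite{PB}. Put $\Sigma(t)=\int_0^tJ$ and
$v=u+b\Sigma$. Then $v$ is a Lipschitz viscosity solution of
$\partial_tv=H_{\nu^0}(x,\nabla v-\Sigma\nabla b)$, and the constraint reads
$\Sigma=\max_x(v/b)$. For two solutions, comparison gives
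\[
|\Sigma-\tilde\Sigma|(t)\le C\|v-\tilde v\|_\infty(t)\le C\int_0^t|\Sigma-\tilde\Sigma| .
\]
So they coincide.

For a.e.\ $t$ and all $x\in Z_t$, Theorem \ref{T1} gives $\Lambda(x)=b(x)J(t)$. For
$s>t$, inequality \eqref{stay} then gives $\Sigma(s)-\Sigma(t)\ge(s-t)J(t)$. This means
that the slope $(\Sigma(s)-\Sigma(t))/(s-t)$ has a non-negative derivative in $t$. Hence
$\Sigma$ is convex and $J$ is non-decreasing. Finally, let $x^*$ maximise $\Lambda/b$.
By \eqref{stay},
\[
J(t)\ge\frac{\Sigma(t)}t\ge\frac{\Lambda(x^*)}{b(x^*)}+\frac{u_0(x^*)}{b(x^*)\,t}.\qedhere
\]
\end{proof}

\section{An application: bet-hedging in the adaptation to DNA damage}\label{S5}

The reduced model of \cite{LR} has a compartment of healthy cells and one of adapted
cells.Healthy cells are damaged at rate $a\in(0,1)$, and adapted cells recover at rate
$\delta>0$. We consider a version of this model with two possible timings. With
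probability $q$, a damaged cell adapts at once. Otherwise it waits. It is then repaired
with probability $\rho\omega$, adapts late with a small probability $\kappa>0$, or dies.
Here $\rho>0$, $\rho+\kappa\le1$, and $\omega\in\{0,1\}$ tells whether repair is
possible.

The environment jumps from $0$ to $1$ at rate $\alpha\pi_1$ and back at rate
$\alpha\pi_0$, where $\pi_0,\pi_1>0$ and $\pi_0+\pi_1=1$. The trait is a point $x$ of
the circle, and $q=(1-\cos x)/2$. For simplicity, both compartments have the baseline
growth rate $r=1-a$. Thus
\[
\bR=\begin{pmatrix}r+a\rho\omega(1-q)&\delta\\ a\big(q+\kappa(1-q)\big)&r\end{pmatrix}
-N_\eps(t)\,\mathrm{Id},\qquad N_\eps(t)=|\bn^\eps(t)| .
\]
The values $q=0$ and $q=1$ are pure strategies. For $0<q<1$, genetically identical cells
adapt at different times, which is bet-hedging. Since $\Lambda\ge r>0$, item 1 of
Theorem \ref{T3} applies. The limit population approaches, as $t\to\infty$, the set of
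maximisers of the Lyapunov exponent $\Lambda_\alpha(q)$.

\begin{proposition}
Assume that $\delta<a(\pi_1\rho)^2$ and that $\kappa$ is small enough. For large
$\alpha$, the only maximiser of $\Lambda_\alpha$ is $q=0$. For small $\alpha$, all its
maximisers lie in $(0,1)$.
\end{proposition}

\begin{proof}
Let $r+\lambda(q,s)$ be the Perron eigenvalue at $N_\eps=0$ when $\rho\omega$ is
replaced by $s$. Then $\lambda^2-as(1-q)\lambda=a\delta(\kappa+(1-\kappa)q)$, so
\begin{equation}\label{dq}
\partial_q\lambda=\frac{a\big(\delta(1-\kappa)-s\lambda\big)}{2\lambda-as(1-q)},
\qquad\lambda(1,s)=\sqrt{a\delta}.
\end{equation}
The denominator is positive. Put $\bar s=\pi_1\rho$.

Estimate \eqref{rate} is uniform in $\alpha$. Fix $L$. As $\alpha\to0$, the environment
is constant on $[0,L]$ with probability tending to one. As $\alpha\to\infty$, the
propagator converges in probability to that of the mean matrix. Hence
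\[
\Lambda_\alpha\underset{\alpha\to0}{\longrightarrow}r+\pi_0\lambda(q,0)+\pi_1\lambda(q,\rho),
\qquad
\Lambda_\alpha\underset{\alpha\to\infty}{\longrightarrow}r+\lambda(q,\bar s).
\]
The proof of item 1 of Theorem \ref{tech}, with $q$ as parameter, bounds
$\Lambda_\alpha$ in $C^2([0,1])$. So both limits hold in $C^1$.

The hypothesis gives $\bar s\sqrt{a\delta}>\delta$, so $\partial_q\lambda(1,\bar s)<0$.
The value $\delta(1-\kappa)/\bar s$ is a constant solution of the differential equation
in \eqref{dq}, and $\lambda(\cdot,\bar s)$ cannot reach it. Therefore
$\partial_q\lambda(\cdot,\bar s)<0$ on $[0,1]$, which proves the first claim.

At $q=1$, the right-hand side of \eqref{dq} is affine in $s$. So the derivative of the
slow limit there equals $\partial_q\lambda(1,\bar s)<0$. At $q=0$,
$\partial_q\lambda(0,0)\to+\infty$ as $\kappa\to0$, while $\partial_q\lambda(0,\rho)$
stays bounded. So, for small $\kappa$, neither endpoint maximises the slow limit. This
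proves the second claim.
\end{proof}

That slow fluctuations can favour mixed strategies is familiar from growth-rate
optimisation \cite{KL,MHFUP}. Here the optimisation is itself derived from the
selection-mutation system. The result proves the mechanism proposed in \cite{RSX,LR} for
this model, and shows that it requires sufficiently long environmental phases.

\section{Conclusion and perspectives}

We have shown that the Lyapunov exponent of \cite{MNG} is the Hamiltonian of the
small-mutation limit, for general structured populations in an ergodic Markov
environment. This identification holds for all times. Uniqueness holds for all times
under separable competition, and up to $T^*$ in general.

Several questions remain open. Theorem \ref{T2} stops at a degenerate peak, and when a
member of a coalition goes extinct continuously. In item 3 of Theorem \ref{T3},
uniqueness for $d\ge2$ would follow from Lipschitz dependence of $H[y]$ on $y$, which we
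have not proved. Without noise, a resident with a limit cycle also has an unstable
equilibrium, so (R3) fails in general; one would have to follow the attractor. Finally,
we have not treated unbounded trait spaces, a continuous age since damage, or
environments that vary on the evolutionary time scale, as in the simulations of
\cite{LR}.

\appendix

\section{Existence and bounds}

Extend $\bR$ to $|\bmu|>C_N$ by its value at $C_N\bmu/|\bmu|$. Fix a path of the
environment. Equation \eqref{main} is semilinear in $C(\Omega)^m$, and so is \eqref{res}
in the space of measures with the total variation norm. Their nonlinearities are locally
Lipschitz and have linear growth. Picard iteration gives unique global solutions,
adapted to the environment. Positivity follows from cooperativity. The derivative of the
mass is a positive multiple of $\int\one\cdot\bR\,d\bmu$, so (H3) keeps the solutions in
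$\cM$. This proves Proposition \ref{exist}.

Let $\bmu^\eps(\tau)=\bn^\eps(\eps\tau)$, and let $\bmu$ solve \eqref{res} in the same
environment. For $\mathbf f\in C^2(\Omega)^m$,
\[
\frac d{d\tau}\langle\bmu^\eps-\bmu,\mathbf f\rangle
=\eps^2\langle\bmu^\eps,\bD\Delta\mathbf f\rangle
+\langle\bmu^\eps-\bmu,\bR(\bmu^\eps)^T\mathbf f\rangle
+\langle\bmu,(\bR(\bmu^\eps)-\bR(\bmu))^T\mathbf f\rangle .
\]
If $\bmu(\tau)=\bmu^\eps(\tau)$, then (H2) and Gronwall's lemma give
\begin{equation}\label{gron}
\|\bmu^\eps(\tau+s)-\bmu(\tau+s)\|_*\le C\eps^2e^{Cs}.
\end{equation}
The same computation shows that the solution of \eqref{res} depends continuously on its
datum, and on the environment for almost everywhere convergence of paths. The same is
then true of $\bPhi$. The law of a Feller process in Skorokhod space depends
continuously on its starting point \cite[Theorem 19.25]{Ka}, and the process has no
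fixed time of discontinuity. So the functions $QF$ of Section \ref{S3} are continuous.
In particular the resident process is Feller, and $\cI$ is compact.

\section{Checking regularity in the main classes}

Let $\nu\in\cI$ be carried by a finite set containing $z$, and let $\bY=\bmu(\{z\})$.
The event $\{\bY\ne0\}$ and its complement are invariant. Suppose that $\bY\neq0$ almost
surely. Since $\bY(\tau+1)=\bPhi(\tau+1,\tau)\bY(\tau)$, stationarity shows that the
ratios $Y_i/Y_j$ are bounded. Hence
\[
\ell(0,L)=\ln|\bY(L)|-\ln|\bY(0)|+O(1)\qquad\text{at }(z,0).
\]
A bounded increment of a stationary process has mean zero, so
\begin{equation}\label{zero}
H_\nu(z,0)=0 .
\end{equation}
Because $\pi$ is ergodic, any $\nu\in\cI(\{z\})$ can be written
$\theta\nu^0+(1-\theta)\nu^+$, where $\nu^+\in\cI(\{z\})$ does not charge $\bY=0$. Then
$H_\nu(z,0)=\theta\Lambda(z)$. When $\Lambda>0$, condition (R2) thus holds for
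singletons with $k=1$, and $\nu$ is uninvadable in $\{z\}$ exactly when $\theta=0$.
Condition (R1) is empty, so only (R3) remains to be checked in items 2 and 3.

\begin{proof}[Proof of item 2 of Theorem \ref{T3}]
Let $\nu$ and $\tilde\nu$ be uninvadable in $\{z\}$ and $\{\tilde z\}$. Couple them so
that they have the same initial environment, and run both residents in that environment.
Let $\Theta=\max_i|\ln Y_i-\ln\tilde Y_i|$.

Suppose that the maximum is reached at $i$, with $Y_i\ge\tilde Y_i$; the other case is
symmetric. Then $Y_j/Y_i\le\tilde Y_j/\tilde Y_i$ for all $j$. These ratios are bounded,
so for a.e.\ $\tau$
\[
\Theta'\le-c\,(Y_i-\tilde Y_i)+C|z-\tilde z| .
\]
Moreover, for all $j$,
\[
|Y_j-\tilde Y_j|\le\max(Y_j,\tilde Y_j)(1-e^{-\Theta})\le CY_i(1-e^{-\Theta})
=C(Y_i-\tilde Y_i).
\]
Since $\Theta\ge0$, we deduce that, almost surely,
\[
\limsup_{L\to\infty}\frac1L\int_0^L|\bY-\tilde\bY|\,d\tau\le C|z-\tilde z| .
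\]

Interpolate linearly, with parameter $s\in[0,1]$, between the two coefficient paths
$\bR$ and $\tilde\bR$ seen by a mutant $x$. Let $\bphi_s$ be the corrector of the
interpolated system. Let $\bphi_s^*$ be the corrector of its adjoint, started from
$\one$ at time $L$. Duhamel's formula gives
\[
\ell(0,L)-\tilde\ell(0,L)=\int_0^1\!\!\int_0^L
\frac{\bphi_s^*\cdot(\bR-\tilde\bR)\bphi_s}{\bphi_s^*\cdot\bphi_s}\,d\tau\,ds .
\]
The proof of item 1 of Theorem \ref{tech} applies to both correctors. By (H2), the $C^1$
norm of the right-hand side in $(x,p)$ is at most
$C\int_0^L(|\bY-\tilde\bY|+|z-\tilde z|)\,d\tau$. Dividing by $L$, taking expectations
and letting $L\to\infty$, we get $\|H_\nu-H_{\tilde\nu}\|_{C^1}\le C|z-\tilde z|$. This
is (R3).
\end{proof}

\begin{proof}[Proof of item 3 of Theorem \ref{T3}]
An uninvadable law in $\{y\}$ exists by Theorem \ref{tech}. It is carried by the forward
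invariant open set $O=\{\bY:Y_i>0\text{ for all }i,\ |\bY|<C_N\}$. We show that there is
only one invariant law on $E\times O$.

First, we find a point that can be approached from every point of $O$. The flow of
$\bF_{\omega_-}$ brings any point arbitrarily close to $0$. In the state $\omega_+$,
write $\bY=r\boldsymbol\theta$ with $r=|\bY|$, so that
\[
r'=r\,\one\cdot\bR\boldsymbol\theta,\qquad
\boldsymbol\theta'=\bR\boldsymbol\theta-(\one\cdot\bR\boldsymbol\theta)\boldsymbol\theta .
\]
On $\{r=0\}$, the Perron vector attracts the whole simplex. It is a hyperbolic
equilibrium of the full system, with stable manifold $\{r=0\}$ and a one-dimensional
unstable manifold. Fix a point $\bY^*\in O$ on the latter. Orbits that start with $r>0$
small enough pass arbitrarily close to $\bY^*$. So every neighbourhood of $\bY^*$ is
reached from every point with positive probability.

We conclude by the argument of \cite{BH,BLMZ}. Choose states $\omega_1,\dots,\omega_m$
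whose vector fields form a basis at $\bY^*$. Start near $\bY^*$ and follow these fields
for small times $t_1,\dots,t_m$. The end point is a local diffeomorphism of
$(t_1,\dots,t_m)$, and the images contain a common ball $B$. The holding times of the
chain have positive densities. So, from any starting point, the law of the process at an
independent exponential time dominates a positive multiple of
$\delta_{\omega_m}\otimes\mathrm{Leb}|_B$. Every invariant law on $E\times O$ has the
same property. Distinct ergodic laws are mutually singular, so the invariant law is
unique. For $d=1$, this gives the second alternative in (R3).
\end{proof}

\begin{proof}[Proof of item 4 of Theorem \ref{T3}]
The hypotheses persist for $z$ near $y$. Put $\bY^*=\mathbf K^{-1}(\bar r(z_j))_j$,
where $\mathbf K$ is now computed at $z$. For $\nu\in\cI(Z(z))$, let $\bar Y_j$ be the
mean mass at $z_j$. Then
\[
H_\nu(x,p)=d_1|p|^2+\bar r(x)-\sum_jK(x,z_j)\bar Y_j .
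\]
If $\nu$ is ergodic, \eqref{zero} gives $\bar Y_jH_\nu(z_j,0)=0$ for each $j$. Hence
\[
\sum_jc_jY_j^*H_\nu(z_j,0)
=(\bY^*-\bar\bY)\cdot\mathrm{diag}(c_j)\,\mathbf K\,(\bY^*-\bar\bY)
\ge c\,|\bY^*-\bar\bY|^2 .
\]
By ergodic decomposition, the inequality between the first and last terms holds for all
$\nu\in\cI(Z(z))$. This is (R2), with $w_j=c_jY_j^*$. It also shows that
$\bar\bY=\bY^*$ for every uninvadable law. Since $\bY^*$ is Lipschitz in $z$, (R3)
follows.
\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{BH} Y. Bakhtin, T. Hurth. Invariant densities for dynamical systems with random switching. \emph{Nonlinearity} 25 (2012).
\bibitem{Ba} G. Barles. A new stability result for viscosity solutions of nonlinear parabolic equations with weak convergence in time. \emph{C. R. Math.} 343 (2006).
\bibitem{BES} G. Barles, L. C. Evans, P. E. Souganidis. Wavefront propagation for reaction-diffusion systems of PDE. \emph{Duke Math. J.} 61 (1990).
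\bibitem{BMP} G. Barles, S. Mirrahimi, B. Perthame. Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result. \emph{Methods Appl. Anal.} 16 (2009).
\bibitem{BLMZ} M. Bena\"im, S. Le Borgne, F. Malrieu, P.-A. Zitt. Qualitative properties of certain piecewise deterministic Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 51 (2015).
\bibitem{BMST} S. Billiard, C. Mian, C. Smadi, A. T\'obi\'as. Mutant invasion in stochastic individual-based models with cyclic resident dynamics. arXiv:2610.40466.
\bibitem{CG} Y. Cai, S. A. H. Geritz. Resident-invader dynamics of similar strategies in fluctuating environments. \emph{J. Math. Biol.} 81 (2020).
\bibitem{CL} V. Calvez, K.-Y. Lam. Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation. \emph{Calc. Var. PDE} 59 (2020).
\bibitem{CS} P. Cannarsa, C. Sinestrari. \emph{Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control}. Birkh\"auser, 2004.
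\bibitem{CH} N. Champagnat, B. Henry. A probabilistic approach to Dirac concentration in nonlocal models of adaptation with several resources. \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{CJ} N. Champagnat, P.-E. Jabin. The evolutionary limit for models of populations interacting competitively via several resources. \emph{J. Differential Equations} 251 (2011).
\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler, B. Perthame. The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach. \emph{Theor. Popul. Biol.} 67 (2005).
\bibitem{Ev} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh A} 111 (1989).
\bibitem{FM} S. Figueroa Iglesias, S. Mirrahimi. Long time evolutionary dynamics of phenotypically structured populations in time-periodic environments. \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem{Ho} J. Hofbauer. A general cooperation theorem for hypercycles. \emph{Monatsh. Math.} 91 (1981).
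\bibitem{I} H. Ishii. Hamilton-Jacobi equations with discontinuous Hamiltonians on arbitrary open sets. \emph{Bull. Fac. Sci. Engrg. Chuo Univ.} 28 (1985).
\bibitem{Ka} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{Ki} J. F. C. Kingman. A convexity property of positive matrices. \emph{Quart. J. Math.} 12 (1961).
\bibitem{Ku} T. G. Kurtz. Averaging for martingale problems and stochastic approximation. In \emph{Applied Stochastic Analysis}, Springer, 1992.
\bibitem{KL} E. Kussell, S. Leibler. Phenotypic diversity, population growth, and information in fluctuating environments. \emph{Science} 309 (2005).
\bibitem{LLP} K.-Y. Lam, Y. Lou, B. Perthame. A Hamilton-Jacobi approach to evolution of dispersal. \emph{Comm. PDE} 48 (2023).
\bibitem{LR} A. L\'eculier, P. Roux. Adaptation to DNA damage, an asymptotic approach for a cooperative non-local system. arXiv:2112.01093.
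\bibitem{LP} P.-L. Lions, B. Perthame. Remarks on Hamilton-Jacobi equations with measurable time-dependent Hamiltonians. \emph{Nonlinear Anal.} 11 (1987).
\bibitem{LMP} A. Lorz, S. Mirrahimi, B. Perthame. Dirac mass dynamics in multidimensional nonlocal parabolic equations. \emph{Comm. PDE} 36 (2011).
\bibitem{MNG} J. A. J. Metz, R. M. Nisbet, S. A. H. Geritz. How should we define `fitness' for general ecological scenarios? \emph{Trends Ecol. Evol.} 7 (1992).
\bibitem{MPS} S. Mirrahimi, B. Perthame, P. E. Souganidis. Time fluctuations in a population model of adaptive dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).
\bibitem{MR} S. Mirrahimi, J.-M. Roquejoffre. A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach. \emph{J. Differential Equations} 260 (2016).
\bibitem{MHFUP} J. M\"uller, B. A. Hense, T. M. Fuchs, M. Utz, C. P\"otzsche. Bet-hedging in stochastically switching environments. \emph{J. Theoret. Biol.} 336 (2013).
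\bibitem{PB} B. Perthame, G. Barles. Dirac concentrations in Lotka-Volterra parabolic PDEs. \emph{Indiana Univ. Math. J.} 57 (2008).
\bibitem{RD} J. Ripa, U. Dieckmann. Mutant invasions and adaptive dynamics in variable environments. \emph{Evolution} 67 (2013).
\bibitem{RS} G. Roth, S. J. Schreiber. Persistence in fluctuating environments for interacting structured populations. \emph{J. Math. Biol.} 69 (2014).
\bibitem{RSX} P. Roux, D. Salort, Z. Xu. Adaptation to DNA damage as a bet-hedging mechanism in a fluctuating environment. \emph{R. Soc. Open Sci.} 8 (2021).
\bibitem{Ru} D. Ruelle. Analyticity properties of the characteristic exponents of random matrix products. \emph{Adv. Math.} 32 (1979).
\end{thebibliography}

\end{document}
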